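\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Maj}{\mathcal{M}_m}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\corank}{\operatorname{corank}}

\title[Reeb spaces of arbitrary differentiable functions]
{Reeb spaces of arbitrary differentiable functions on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the Reeb spaces of functions on a given closed connected
manifold of dimension $m\ge2$, with no assumption on the critical values.
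We first give, for each $s\ge1$, a necessary and sufficient condition for
a space, a closed subset and a function on the space to be the Reeb space,
the set of critical level set components and the Reeb function of a $C^s$
function. We then show that for $C^\infty$ functions the condition becomes
a summability condition on the edges together with the conclusion of
Sard's theorem. Finally, we classify the Reeb spaces up to homeomorphism.
For $s<m$ they are the local dendrites whose first Betti number is at most
the co-rank of the fundamental group of the manifold. For $m\le s\le\infty$
they are those among them whose branch points have totally disconnected
closure.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This article contains three theorems which determine the Reeb spaces of
differentiable functions on a closed connected manifold $M$ of dimension
$m\ge2$. The functions may have \emph{infinitely many critical values}.
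The Reeb space $W_f$ of a function $f$ is obtained by collapsing each
component of each level set to a point. It carries the induced function
$\bar f$ and the set $V_f$ of components that contain critical points
(see \S\ref{s2}).

Saeki \cite[Theorems 3.1 and 6.1]{Sa} proved that $W_f$ is a finite graph
without loops if $f$ is smooth and has finitely many critical values, and
that every connected such graph allowed by $\pi_1(M)$ occurs. For general
$f$, Gelbukh \cite{G} showed that $W_f$ is a Peano continuum of dimension
at most one with the homotopy type of a finite graph, and Saeki \cite{Sa2}
characterized the smooth functions for which it is a finite graph.
Examples that are not finite graphs appear in \cite{Sa,Sa2,K}, and
Kitazawa \cite[Problem 1]{K} asks how their realization problem should be
formulated. We formulate it for closed manifolds and solve it.

The first theorem (Theorem~\ref{main}) characterizes the triples
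$(W_f,V_f,\bar f)$, together with the homotopy class of the quotient map,
for functions of class $C^s$, for every real $s\ge1$ and every $m\ge2$.
For $s>1$ there is a single analytic condition: $V_f$ must carry majorizing
measures of exponent $m$ for a metric defined by the $1/s$--variation of
$\bar f$. For $s=1$ a condition of Sard type has to be added.

The second theorem (Theorem~\ref{smooth}) treats $C^\infty$ functions.
Here the analytic condition is elementary: $\bar f(V_f)$ has measure zero,
and the heights of the edges, that is, of the components of
$W_f\setminus V_f$, are summable to every positive power. The case in which
$\bar f(V_f)$ is finite gives the two theorems of Saeki quoted above.

The third theorem (Theorem~\ref{top}) lists the Reeb spaces up to
homeomorphism. The list changes exactly once as $s$ increases, at $s=m$.
Below this value every local dendrite allowed by $\pi_1(M)$ occurs. From
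this value on, such a local dendrite occurs if and only if its branch
points have totally disconnected closure.

The plan is as follows. In \S\ref{s2}, we recall the topology of Reeb
spaces and state the problems. In \S\ref{s3}, we state the first theorem
and prove that its condition is necessary. In \S\ref{s4}, we realize finite
trees with bounds independent of the number of edges. The key is
Lemma~\ref{carleson}, which lets us nest the branches without losing a
fixed fraction of the volume at each branching. In \S\ref{s5}, we pass to
the limit and use Saeki's realization theorem to place the result in $M$.
The other two theorems are proved in \S\ref{s6} and \S\ref{s7}.

Throughout, $M$ is a closed connected $C^\infty$ manifold of dimension
$m\ge2$, and $\theta=1-1/m$. If $s=k+\alpha$ with $k$ an integer and
$0<\alpha<1$, then $C^s$ means $C^{k,\alpha}$. Graphs and trees are finite.
A \emph{dyadic} number is an integer power of $2$, and $|A|$ is the
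Lebesgue measure of $A$. We write $a\lesssim b$ for $a\le Cb$, where $C$ is
a constant.

\section{Reeb space}\label{s2}

Let $f:X\to\R$ be continuous. The \emph{Reeb space} $W_f$ is the quotient
of $X$ whose points are the components of the level sets. We write
$f=\bar f\circ q_f$, where $q_f:X\to W_f$ is the quotient map. If $f$ is a
$C^1$ function on $M$, then $V_f$ denotes the image of its critical set
under $q_f$. A continuous map is \emph{monotone} if its fibers are
connected. Under a monotone surjection of compact metric spaces, preimages
of connected sets are connected.

A \emph{local dendrite} $W$ is a locally connected metrizable continuum
with only finitely many simple closed curves. It is a \emph{dendrite} if it
has none, and then $[x,y]$ denotes the unique arc from $x$ to $y$. A
\emph{branch point} is the center of an embedded triod. We use the
following standard facts (see \cite[\S51]{Ku} and \cite[Chapter X]{N}).
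Connected subsets of $W$ are arcwise connected, and nearby points are
joined by small arcs. Let $G\subset W$ be a connected graph containing all
the simple closed curves. Each component of $W\setminus G$ has a single
boundary point, and collapsing the components to these points defines a
retraction $r_G:W\to G$, which is a homotopy equivalence. By attaching arcs
to $G$ one at a time, we can make $r_G$ converge uniformly to the identity.
In particular, $\pi_1(W)$ is free of finite rank $\beta_1(W)$.

\begin{dfn}
A \emph{Reeb triple} $(W,V,h)$ consists of a local dendrite $W$ with more
than one point, a closed set $V\subset W$, and a continuous function
$h:W\to\R$, such that
\begin{enumerate}
\item $h$ is constant on no arc, and
\item each point of $W\setminus V$ has an open neighborhood that $h$ maps
homeomorphically onto an open interval.
\end{enumerate}
The points of $V$ are the \emph{vertices}, and the components of
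$W\setminus V$ are the \emph{edges}.
\end{dfn}

Each edge $e$ is an open arc between two vertices, on which $h$ is strictly
monotone. Its \emph{height} is $|h(e)|$. Branch points, end points, and
interior local extrema of $h$ along arcs are vertices. By (1) and
compactness,
\begin{equation}\label{light}
\text{connected sets on which $h$ has small oscillation are uniformly small.}
\end{equation}

The following lemma is essentially known \cite{G,Sa2}.

\begin{lem}\label{basic}
Let $X$ be $M$ or a cube, and let $f:X\to\R$ be continuous and
non-constant. Then $W_f$ is a local dendrite, $\bar f$ is constant on no
arc, and $q_f$ is surjective on $\pi_1$. If $X=M$ and $f$ is $C^1$, then
$(W_f,V_f,\bar f)$ is a Reeb triple.
\end{lem}

\begin{proof}
The factorization $\bar f\circ q_f$ is the monotone-light factorization of
$f$. Hence $W_f$ is a locally connected metrizable continuum, the fibers of
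$\bar f$ are totally disconnected, and $\dim W_f\le1$ by the Hurewicz
theorem. In \v Cech cohomology, $H^1(W_f)\to H^1(X)$ is injective because
$q_f$ is monotone, and $H^1(W_f)\to H^1(G)$ is surjective for every graph
$G\subset W_f$ because $\dim W_f\le1$. So some connected graph
$G\subset W_f$ has maximal first Betti number. It contains every simple
closed curve, since otherwise we could increase this number.

A lift of $q_f$ to a connected covering of $W_f$ is constant on the fibers
of $q_f$, and so gives a section of the covering. Thus $q_f$ is surjective
on $\pi_1$. Finally, a level set component without critical points has a
neighborhood on which $f$ is a proper submersion onto an interval, and
hence a product. This gives condition (2).
\end{proof}

\begin{dfn}
Let $(W,V,h)$ be a Reeb triple and $\Phi:M\to W$ a continuous map. The
triple is \emph{$C^s$--realizable in the class of $\Phi$} if there is a
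monotone surjection $q:M\to W$ homotopic to $\Phi$ such that $f=h\circ q$
is of class $C^s$ and $q$ maps the critical set of $f$ onto $V$.
\end{dfn}

The fibers of such a $q$ are exactly the level set components of $f$. So
the definition says that $(W_f,V_f,\bar f)$ is identified with $(W,V,h)$,
and $q_f$ with $q$. We consider the following problems.

\begin{problem}
Which Reeb triples are $C^s$--realizable on $M$?
\end{problem}

\begin{problem}
Which spaces are homeomorphic to Reeb spaces of $C^s$ functions on $M$?
\end{problem}

\section{Reeb triple theorem}\label{s3}

Let $\psi:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and
subadditive, and let it vanish only at $0$. For a continuous function $g$
on an interval, put
$$\var_\psi(g)=\sup\sum_{i=1}^n\psi(|g(t_i)-g(t_{i-1})|).$$
The supremum is over the \emph{alternating} sequences $t_0<\dots<t_n$,
namely those for which the steps $g(t_i)-g(t_{i-1})$ are nonzero and
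alternate in sign. For $x,y\in W$, let $D_\psi(x,y)\in[0,\infty]$ be the
infimum of $\var_\psi(h\circ\gamma)$ over all paths $\gamma$ from $x$ to
$y$. We write $D_s$ when $\psi(t)=t^{1/s}$.

Splitting an alternating sequence at an intermediate point and using
subadditivity gives the triangle inequality for $D_\psi$. In a dendrite, a
path from $x$ to $y$ first reaches the points of $[x,y]$ in their natural
order, so $D_\psi(x,y)=\var_\psi(h|_{[x,y]})$. The points of an alternating
sequence can be moved to local extrema of $g$, end points allowed, without
decreasing the sum. In particular, if $g$ is piecewise strictly monotone,
then $\var_\psi(g)=\sum\psi(|g(\sigma)|)$, where $\sigma$ runs over the
maximal intervals of monotonicity.

For a metric space $(X,D)$ with open balls $B(x,\rho)$, where infinite
distances are allowed, put
$$\Maj(X,D)=\sup_F\ \inf_\mu\ \max_{x\in F}
\int_0^1\frac{d\rho}{\mu(B(x,\rho))^{1/m}}.$$
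Here $F$ runs over the non-empty finite subsets of $X$, and $\mu$ over the
probability measures on $F$. We note three elementary properties.
\begin{enumerate}
\item[(M1)] If $\Maj(X,D)<E$ and $\rho\le1$, then a $2\rho$--separated set
has at most $(E/\rho)^m$ points. Indeed, the bound $E$ on the integral
gives $\mu(B(x,\rho))\ge(\rho/E)^m$.
\item[(M2)] Finiteness of $\Maj$ passes to finite unions and to
$1$--Lipschitz images.
\item[(M3)] If the integrals are bounded on $X$ for one finite Borel
measure on a space containing $X$, then $\Maj(X,D)<\infty$. To see this,
move the measure to nearest points of $F$, which at most doubles the radii,
and normalize.
\end{enumerate}

\begin{thm}\label{main}
Let $(W,V,h)$ be a Reeb triple and $\Phi:M\to W$ a continuous map. For
$1<s<\infty$, the triple is $C^s$--realizable in the class of $\Phi$ if and
only if $\Phi_*:\pi_1(M)\to\pi_1(W)$ is surjective and
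$$\Maj(V,D_s)<\infty.$$
The same holds for $s=1$ with the following additional condition.
\begin{enumerate}
\item[(S)] For every arc $J\subset W$, the set $K_J$ of points near which
$h|_J$ is not monotone satisfies $|h(K_J)|=0$.
\end{enumerate}
For an integer $s\ge2$, realizability in $C^{s-1,1}$ is equivalent to
realizability in $C^s$.
\end{thm}

\begin{rem}
The variation above is a form of the one used by Laczkovich and Preiss
\cite{LP} to decide when a function of one variable becomes $C^s$ after a
change of variable. Condition (S) comes from the corresponding $C^1$
theorem of Bruckner and Goffman \cite{BG}. The integral defining $\Maj$ is
the majorizing measure integral for processes with $L^m$ increments
\cite{T}. When $h$ is an embedding, the problem is that of describing sets
of critical values, for which see \cite{Y,BN,CV}.
\end{rem}

We now prove necessity. Let $f$ be a non-constant $C^{k,\alpha}$ function
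on $Q_0=[0,1]^m$, where $k\ge1$, $0<\alpha\le1$ and $s=k+\alpha$. Constants
may depend on $f$, $s$ and $m$. Put $Z=\{\nabla f=0\}$, $q=q_f$, $h=\bar f$
and $D=D_s$. By Lemma~\ref{basic}, $T=W_f$ is a dendrite. Let $d(x,y)$ be
the oscillation of $h$ on $[x,y]$. Fix $o\in T$ and put $\ell(x)=D(o,x)$.

\begin{lem}\label{metric}
For $p,p'\in Q_0$, and for $x\in[o,y]$, we have
\begin{gather}
D(q(p),q(p'))\lesssim|p-p'|+d(q(p),q(p'))^{1/s},\label{seg}\\
0\le\ell(y)-\ell(x)\le D(x,y)\le\ell(y)-\ell(x)+d(x,y)^{1/s}.\label{add}
\end{gather}
In particular, $D$ is finite and continuous on $T\times T$.
\end{lem}

\begin{proof}
An alternating sequence on $[q(p),q(p')]$ lifts to one for the restriction
$g$ of $f$ to the segment $pp'$. If it has at most $k$ steps, its sum is at
most $kd^{1/s}$. Otherwise each step belongs to a block of $k+1$
consecutive steps. On the interval $J$ spanned by the block, $g'$ has $k$
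zeros. By Rolle's theorem each of $g',\dots,g^{(k)}$ vanishes somewhere in
$J$, so the oscillation of $g$ on $J$ is $\lesssim|J|^s$. These intervals
have bounded overlap, and \eqref{seg} follows.

Only the last inequality of \eqref{add} needs proof. Take alternating
sequences on $[o,x]$ and $[x,y]$, the first ending, say, with an upward
step. After deleting at most one step, the second begins with a downward
step. Join them, keeping the higher of the two adjacent peaks.
\end{proof}

We take dyadic cubes half open, except at the upper faces of $Q_0$, so that
each generation partitions $Q_0$. Part (1) of the next lemma is Yomdin's
argument \cite{Y}.

\begin{lem}\label{cubes}
There are constants $K$ and $\delta$, with $\delta$ dyadic, such that the
following hold for each dyadic cube $Q$ of side $r$.
\begin{enumerate}
\item The set $q(Z\cap Q)$ is a union of boundedly many sets of
$D$--diameter $\lesssim r$.
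\item If every dyadic subcube of side $\delta r$ meets $Z$, then
\begin{equation}\label{flat}
|\nabla f(p')|\le K(r+|p-p'|)^{s-1}\quad\text{for all }p'\in Q_0
\end{equation}
holds at every $p\in Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the Taylor polynomial of $\nabla f$ of degree $k-1$ at $p\in Q$,
so that $|\nabla f(p')-P(p')|\lesssim|p-p'|^{s-1}$. Then $Z\cap Q$ lies in
the semialgebraic set $\overline Q\cap\{|P|\le Cr^{s-1}\}$, whose
complexity is bounded. Such a set has boundedly many components, and two
points of a component are joined in it by a path of length $\lesssim r$
\cite[Chapter 4]{YC}. The oscillation of $f$ on such a path is
$\lesssim r^s$. So (1) follows from \eqref{seg}.

In (2), Markov's inequality gives
$\sup_Q|P|\lesssim r^{s-1}+\delta\sup_Q|P|$. For small $\delta$ we get
$\sup_Q|P|\lesssim r^{s-1}$, and hence
$|P(p')|\lesssim r^{s-1}(1+|p-p'|/r)^{k-1}$.
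\end{proof}

Let $\nu$ be a finitely supported probability measure on $Z$. Put
$w(p)=\sup(\nu(Q)/|Q|)^\theta$, where $Q$ runs over the dyadic cubes
containing $p$. Since $|\{w^{1/\theta}>t\}|\le1/t$, we have
$\int_{Q_0}w\le m$. The next lemma is a version of a known weighted
isoperimetric inequality (compare \cite[Theorem 1.21]{PR}).

\begin{lem}\label{iso}
For a Lipschitz function $u$ on $Q_0$, let $\mathcal U(u,t)$ be the set of
components of $\{u>t\}$. Then
$$\int_0^\infty\sum_{U\in\mathcal U(u,t)}\nu(U)^\theta\,dt
\lesssim\int_{\{u>0\}}(|\nabla u|\,w+u).$$
\end{lem}

\begin{proof}
For almost every $t$, each $U$ has finite perimeter in the open cube, and
its reduced boundary $\partial^*U$ there lies in $\{u=t\}$. If $|U|>1/2$,
then $\nu(U)^\theta\le2|U|$. Otherwise $U$ is covered by the maximal dyadic
cubes $Q$ with $2^{-m-1}<|U\cap Q|/|Q|\le1/2$. The relative isoperimetric
inequality gives $\mathcal H^{m-1}(\partial^*U\cap Q)\gtrsim|Q|^\theta$, so
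$$\nu(U)^\theta\le\sum_Q\nu(Q)^\theta\lesssim
\int_{\partial^*U}w\,d\mathcal H^{m-1}.$$
A point lies in at most two of the sets $\partial^*U$, since $U$ has
density $1/2$ on $\partial^*U$. Now apply the coarea formula.
\end{proof}

\begin{lem}\label{energy}
Put $b(p,\rho)=\nu\{p'\mid D(q(p),q(p'))\le2\rho\}$. Then, uniformly in
$\nu$,
$$\sum_{\rho\le1\ \mathrm{dyadic}}\rho\int b(p,\rho)^{-1/m}\,d\nu(p)
\lesssim1.$$
\end{lem}

\begin{proof}
If $q(A)$ has $D$--diameter at most $2\rho$, then
\begin{equation}\label{small}
\int_Ab(p,\rho)^{-1/m}\,d\nu(p)\le\nu(A)^\theta.
\end{equation}
Let $\lambda(p)$ be the least $r\ge0$ for which \eqref{flat} holds. This
function is $1$--Lipschitz, and $|\nabla f|\le K\lambda^{s-1}$. By
\eqref{seg} and \eqref{flat}, the function $g=\ell\circ q$ satisfies
$|g(p)-g(p')|\le C_1(|p-p'|+\lambda(p))$ for some $C_1$. So the Lipschitz
function $\tilde g(p)=\inf_{p'}(g(p')+C_1|p-p'|)$ satisfies
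$g-C_1\lambda\le\tilde g\le g$. Fix a sufficiently small dyadic $\eta$. We
divide the pairs $(p,\rho)$ with $p\in Z$ into four classes, writing
$y=q(p)$.

\emph{Class 1: $\ell(y)<\rho$.} By \eqref{small}, these pairs contribute at
most $\sum\rho=2$.

\emph{Class 2: $\lambda(p)>\eta\rho$.} Let $Q\ni p$ be the dyadic cube of
side $r=\eta\rho$. By Lemma~\ref{cubes}(2), it contains a cube $Q^*$ of
side at least $\delta r$ that is maximal among the dyadic cubes missing
$Z$. By Lemma~\ref{cubes}(1) and \eqref{small}, the contribution of $Q$ is
$$\lesssim r\nu(Q)^\theta=|Q|(\nu(Q)/|Q|)^\theta\lesssim\int_{Q^*}w.$$
Distinct cubes $Q^*$ are disjoint, and each arises from boundedly many $Q$.
So the total is $\lesssim1$.

\emph{Class 3: $\lambda(p)\le\eta\rho$, and some $x\in[o,y]$ has
$D(x,y)\le\rho$ and $d(x,y)\ge\varepsilon$, where
$\varepsilon=(\rho/4)^s$.} Suppose that $y$ and $y'$ come from such pairs
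with the same $\rho$, and that $d(y,y')<\varepsilon$. Let $z$ be the last
common point of $[o,y]$ and $[o,y']$. As $d(z,y)<\varepsilon$, we have
$z\in[x,y]$, so $D(z,y)\le\rho$. By symmetry $D(y,y')\le2\rho$.

For $j\in\mathbb Z$, put
$$u_j=\min\{1-|3f/\varepsilon-j|,\ 2-2\lambda/\rho\}.$$
For $0<t<1/2$, the members of $\bigcup_j\mathcal U(u_j,t)$ cover the points
$p$ of this class, and $f$ has oscillation less than $\varepsilon$ on each
of them. So \eqref{small} applies to the points of this class in each
member. On $\{u_j>0\}$ we have $\lambda<\rho$ and
$|\nabla u_j|\lesssim\rho^{-1}(\lambda/\rho)^{s-1}$, because the second
term can be the minimum only where $\lambda\ge\rho/2$. Each point lies in
at most two of these sets. By Lemma~\ref{iso}, the contribution of $\rho$
is
$$\lesssim\rho+\int_{\{\lambda<\rho\}}(\lambda/\rho)^{s-1}w.$$
Since $s>1$, the sum over $\rho$ is $\lesssim1$.

\emph{Class 4: the remaining pairs.} Choose $x\in[o,y]$ with $D(x,y)=\rho$.
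By \eqref{add}, $\ell(y)-\ell(x)\ge3\rho/4$. Let
\begin{equation}\label{range}
\ell(y)-\rho/2<t\le\ell(y)-\rho/4.
\end{equation}
Since $C_1\eta<1/4$, the point $p$ lies in some
$U\in\mathcal U(\tilde g,t)$. The set $q(U)$ lies in a component of
$\{\ell>t\}$. That component has a single boundary point $x_U$, which lies
on $[x,y]$. Thus $D(x_U,y)\le\rho$, and
$$b(p,\rho)\ge b_U(p):=\nu\{p'\in U\mid D(x_U,q(p'))\le D(x_U,q(p))\}.$$
Ordering the atoms of $\nu$ in $U$ by their distance from $x_U$, we get
$$\int_Ub_U^{-1/m}\,d\nu\le\int_0^{\nu(U)}a^{-1/m}\,da
=\nu(U)^\theta/\theta.$$
For fixed $p$, the intervals \eqref{range} are disjoint for distinct
$\rho$. So the total contribution is at most
$(4/\theta)\int_0^\infty\sum_{U\in\mathcal U(\tilde g,t)}\nu(U)^\theta dt$,
which is $\lesssim1$ by Lemma~\ref{iso}.
\end{proof}

Lemma~\ref{energy} also holds for $s=1$ and $f\in C^1$. In that case $D$ is
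the total variation of $h$ along arcs. So $g$ is Lipschitz and
$D(x,y)=\ell(y)-\ell(x)$ for $x\in[o,y]$, and the argument for Class 4 with
$\tilde g=g$ applies to all pairs outside Class 1.

\begin{proof}[Proof of Theorem~\textup{\ref{main}}, necessity]
For probability measures $\mu,\mu'$ on a finite set $F\subset q(Z)$, put
$$\mathcal E(\mu,\mu')=\int\!\!\int_0^1\mu(B(x,\rho))^{-1/m}\,d\rho\,
d\mu'(x).$$
By Lemma~\ref{energy}, $\mathcal E(\mu',\mu')\lesssim1$. Hence
$\mathcal E(\mu,\mu')\lesssim1$ when $\mu$ is the average of $\mu'$ and the
uniform measure. The function $\mathcal E$ is linear in $\mu'$, and convex
in $\mu$ on the measures of full support. So the minimax theorem gives
$\Maj(q(Z),D)<\infty$. (This use of minimax goes back to Fernique.)

Now let $f$ be a function on $M$ of class $C^{k,\alpha}$, or $C^1$ if
$s=1$. Cover $M$ by finitely many coordinate cubes. The Reeb space of each
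restriction maps to $W_f$ by a map that is $1$--Lipschitz for $D_s$. So
$\Maj(V_f,D_s)<\infty$ by (M2). The condition on $\pi_1$ holds by
Lemma~\ref{basic}.

It remains to check (S). By subdividing $J$, we may assume that it lies in
a connected open set $O\subset W_f$ without simple closed curves. Join the
fibers over its ends by a smooth path $\gamma$ in $q_f^{-1}(O)$. The first
time $t(x)$ at which $q_f\circ\gamma$ reaches $x\in J$ is strictly
increasing in $x$, and so is continuous outside a countable set. If it is
continuous at $x\in K_J$, then $f\circ\gamma$ is not monotone near $t(x)$,
and $\bar f(x)$ is a critical value of $f\circ\gamma$. Sard's theorem in
one variable gives (S).
\end{proof}

\section{Realization I}\label{s4}

Fix $k\ge1$ and a \emph{modulus} $\varpi$, that is, a continuous concave
nondecreasing function on $[0,\infty)$ that vanishes only at $0$. The norm
of $C^{k,\varpi}$ bounds the derivatives up to order $k$, and the modulus
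of continuity of those of order $k$ relative to $\varpi$. Let $\psi$ be the
inverse of $r\mapsto r^k\varpi(r)$. It is subadditive, since $\psi(t)/t$ is
nonincreasing. Let $\Sigma$ be a closed connected $(m-1)$--manifold, and
put $N=\Sigma\times[0,1]$. A map on $N$ \emph{goes from $o$ to $o'$} if it
equals $o$ on $\Sigma\times[0,1/4]$ and $o'$ on $\Sigma\times[3/4,1]$.

\begin{prop}\label{finite}
Let $(T,V,h)$ be a Reeb triple with $T$ a tree and $V$ finite, and let
$o,o'\in V$ be distinct. Put $D=D_\psi$, and suppose that $\diam(V,D)<E$
and $\Maj(V,D)<E$. Then there is a monotone surjection $q:N\to T$ going
from $o$ to $o'$ such that $f=h\circ q$ is $C^\infty$ and
\begin{enumerate}
\item $\|f-h(o)\|_{C^{k,\varpi}}\lesssim1$,
\item $q^{-1}(v)$ contains a critical point of $f$ for each $v\in V$,
\item $|\nabla f(p)|\gtrsim\dist(f(p),h(\partial e))$ whenever $q(p)$ lies
in an edge $e$.
\end{enumerate}
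The constants depend only on $E$, $k$, $\varpi$ and $\Sigma$.
\end{prop}

\begin{rem}
The proof divides $T$ into heavy paths and lays them out in nested boxes of
bounded shape. Both ideas are familiar from the drawing of weighted trees;
see in particular \cite{BSW}. Here we must also leave room for $f$ to vary
between the boxes, and keep the fibers connected.
\end{rem}

The proof occupies the rest of this section. We regard $o$ as the top of
$T$. For an edge $e$, let $e^+$ be its lower end, and let $T_e$ consist of
$e$ and all edges below it. For a path $P$ of edges, $D(P)$ is the distance
between its ends. Choose a probability measure $\mu$ on $V$ whose integrals
in the definition of $\Maj$ are less than $E$, and put
$\mu(y,\rho)=\mu(B(y,\rho))$. For $y\in V$ we have
\begin{equation}\label{maj}
\sum_{\rho\le E\ \mathrm{dyadic}}\rho\,\mu(y,\rho)^{-1/m}\lesssim1,
\qquad\mu(y,\rho)\gtrsim\rho^m\quad(0<\rho\le E).
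\end{equation}

\subsection*{Weights}
First, $\sum_eD(e)^m\lesssim1$. Indeed, delete the edges with
$D(e)\ge\rho$. The vertex set $A$ of a remaining component contains the
$\rho$--balls of $V$ centered in $A$, so
$$\rho^m\lesssim\rho\,\mu(A)^\theta\le
\int_A\rho\,\mu(y,\rho)^{-1/m}\,d\mu(y).$$
There are more components than deleted edges. Summing over $A$ and over
dyadic $\rho\le E$ proves the claim.

Give each edge the weight $\mu(\{e^+\})+D(e)^m$, and let $X\lesssim1$ be
the total. Add $20X$ to the weight of the last edge of $[o,o']$, and call
the resulting weights $w(e)$. We partition the edges into \emph{pieces},
working downward. If $e$ is unassigned and all edges above it are assigned,
we form the piece
$$P=\{e'\in T_e\mid w(T_{e'})>t_P/2\},\qquad t_P=w(T_e).$$
It is a descending path with first edge $e$. Along any path from $o$, the
number $t_P$ at least halves from one piece to the next. The path
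$P_0=[o,o']$ is a piece. For every edge $e$,
\begin{equation}\label{pieces}
\sum_{P\subset T_e}D(P)t_P^\theta\lesssim w(T_e).
\end{equation}
To see this, let $e_P$ be the last edge of $P$. Then
$t_P^\theta\le2w(T_{e_P})t_P^{-1/m}$, and $t_P\ge\mu(e'^+,D(P))$ for all
$e'\in T_{e_P}$. For fixed $e'$ and $\rho$, the halving property shows that
the sum of $D(P)t_P^{-1/m}$ over the pieces with $e'\in T_{e_P}$ and
$\rho\le D(P)<2\rho$ is $\lesssim\rho\,\mu(e'^+,\rho)^{-1/m}$. Now use
\eqref{maj}, multiply by $w(e')$, and sum over $e'\in T_e$.

Define $w'$ by adding $cD(P)t_P^\theta$ to the weight of the first edge of
each piece $P$. By \eqref{pieces}, we can fix the constant $c>0$ so that
$w'(T_e)\le2w(T_e)$ for all $e$.

\subsection*{Cells}
Let $I_0$ be an interval whose length is the total $w'$--weight. Divide it
into intervals $S_e=[a_e,b_e]$ of length $w'(T_e)$, one for each edge $e$
at $o$, in increasing order of $w(T_e)$. Divide each $S_e$ into an initial
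interval $Y_e$ of length $w'(e)$, followed by the intervals $S_{e'}$ of the
edges directly below $e$, again in increasing order of $w(T_{e'})$. Then
the edges of a piece $P$ all have the same right end $b_P$. We write $S_P$
for the interval $S_e$ of its first edge. In each of these divisions, the
last subtree interval is at least half as long as each of the others.
Hence, if $S$ is $I_0$ or some $S_{e'}$ and has right end $b$, then
\begin{equation}\label{last}
S_e\subset S\text{ and }b_e<b\quad\text{imply}\quad|S_e|\le2(b-b_e).
\end{equation}

Call an interval $I=[a_I,b_I]$ \emph{good} if every $S_e$ with
$a_I<b_e<b_I$ satisfies $S_e\subset I$ and $|S_e|\le2(b_I-b_e)$. The
maximal such $S_e$ are the \emph{blocks} of $I$. By \eqref{last}, $I_0$ is
good.

We cut a good interval $I$ as follows. If the midpoint is interior to a
block, let $c_0$ be the right end of that block. Otherwise let $c_0$ be the
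midpoint. Goodness gives $b_I-c_0\ge|I|/6$. Let $l(t)$ be the length of the
block ending at $t$, or $0$ if there is none. Among $c_0$ and the right
ends of blocks to its left, choose $c_I$ to maximize $t+l(t)$. As
$l(c_I)\le c_I-a_I$, we have $c_I-a_I\ge|I|/4$. So $I^-=[a_I,c_I]$ and
$I^+=[c_I,b_I]$ both have length between $|I|/6$ and $5|I|/6$. The point
$c_I$ is interior to no block, so $I^+$ is good. A block ending at $t<c_I$
has length
$$l(t)\le c_I-t+l(c_I)\le2(c_I-t).$$
Together with \eqref{last} for a block ending at $c_I$, this shows that
$I^-$ is good.

Start with $I_0$, and cut each interval that contains some $Y_e$. The
process ends, and we call all the intervals obtained \emph{cells}. Let
$I_P$ be the smallest cell containing $S_P$. Its cut is interior to $S_P$,
so $S_P$ lies in no block. Therefore
\begin{equation}\label{align}
I_P\text{ has right end }b_P,\qquad|I_P|\le6|S_P|\le12t_P.
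\end{equation}
The extra weight $20X$ ensures that $I_P=I_0$ if and only if $P=P_0$.

For a descending path $P$, let $P\cap I$ denote its subpath formed by the
edges with $Y_e\subset I$. Put
$$\rho_I=\sum_{P\,:\,I\subset I_P}D(P\cap I),$$
where $P$ runs over pieces.

\begin{lem}\label{carleson}
For every cell $I$, the cells $J\subset I$ satisfy
$\sum_{J\subset I}\rho_J|J|^\theta\lesssim|I|$.
\end{lem}

\begin{proof}
Fix a piece $P$ with $P\cap I\ne\emptyset$, and let $I^P$ be the smaller of
the nested cells $I$ and $I_P$. The contribution of $P$ is
\begin{equation}\label{contribution}
\sum_{J\subset I^P}D(P\cap J)|J|^\theta\lesssim
\sum_{\rho<D(P\cap I)}\rho\sum_{J\subset I^P,\ D(P\cap J)>\rho}|J|^\theta,
\end{equation}
with $\rho$ dyadic. Fix $\rho$. Going down $P\cap I$, mark edges
$e_1,\dots,e_n$ by stopping each time the path traversed since the last
stop has $D>\rho$. Every subpath with $D>\rho$ contains a marked edge. The
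points $a_{e_j}$ divide $I^P$ into intervals $\Gamma_0,\dots,\Gamma_n$ of
lengths $g_0,\dots,g_n$. The lengths of nested cells decrease
geometrically, so the inner sum in \eqref{contribution} is
$$\lesssim\int_{I^P}\dist(t,\{a_{e_1},\dots,a_{e_n}\})^{-1/m}\,dt
\lesssim\sum_jg_j^\theta.$$
Put $\hat g_j=g_{j-1}+g_j+g_{j+1}$, with $g_{-1}=g_{n+1}=0$. By H\"older's
inequality,
$$\sum g_j^\theta\le\Bigl(\sum g_j\hat g_j^{-1/m}\Bigr)^\theta
\Bigl(\sum\hat g_j^\theta\Bigr)^{1/m}.$$
Since $\sum\hat g_j^\theta\le3\sum g_j^\theta$, we obtain
\begin{equation}\label{two}
\sum_jg_j^\theta\lesssim\sum_jg_j\hat g_j^{-1/m}
\lesssim|I^P|^\theta+\sum_{j=2}^{n-2}g_j\hat g_j^{-1/m}.
\end{equation}

Consider the last sum. For $2\le j\le n-2$, the interval $\Gamma_j$ is the
union of the $Y_e$ with $e\in T_{e_j}\setminus T_{e_{j+1}}$. For such $e$,
every vertex in $B(e^+,\rho)$ is the lower end of an edge in
$T_{e_{j-1}}\setminus T_{e_{j+2}}$. Hence
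$\mu(e^+,\rho)\le\hat g_j\le2t_P$. The piece $P$ is met by the path from
$o$ to $e^+$. If $P'$ is a later piece on that path, then
$S_{P'}\subset\Gamma_j$, so $\hat g_j\ge t_{P'}$.

Now fix $e$ and $\rho$, and list from the bottom the pieces $P$ for which
$Y_e$ lies in such a $\Gamma_j$. By the halving property, the $i$th has
$\hat g_j\ge2^{i-3}\mu(e^+,\rho)$. So the last sums in \eqref{two}, for all
$P$ and $\rho$ together, contribute
$$\lesssim\sum_{Y_e\subset I}|Y_e|\sum_{\rho\le E}
\rho\,\mu(e^+,\rho)^{-1/m}\lesssim|I|.$$

The terms $|I^P|^\theta$ contribute
$\lesssim\sum_PD(P\cap I)|I^P|^\theta$. If the first edge $e$ of $P$ has
$Y_e\subset I$, then the term of $P$ is
$\lesssim D(P)t_P^\theta\lesssim|Y_e|$ by \eqref{align}. These terms add up
to $\lesssim|I|$.

For any other $P$, the interval $S_P$ starts before $I$, and so contains
$I$ by goodness. There is at most one such piece. Indeed, suppose that $P$
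and $P'$ are such pieces, with $S_{P'}\subset S_P$. An edge of $P\cap I$
lies below the first edge of $P'$. That first edge therefore belongs to
$P$, and $P=P'$.

For this piece put $a=D(P\cap I)$. It suffices to show that
$a^m\lesssim|I|$. If an edge $e$ of $P\cap I$ has $D(e)\ge a/3$, this
follows from $|Y_e|\ge D(e)^m$. Otherwise some vertex $y$ of $P\cap I$ has
distance at least $a/3$ from both ends. Every vertex in $B(y,a/3)$ is then
of the form $e^+$ with $Y_e\subset I$, and
$|I|\ge\mu(y,a/3)\gtrsim a^m$.
\end{proof}

\subsection*{Boxes}
By Lemma~\ref{carleson}, $\rho_I\lesssim|I|^{1/m}$, and there is a constant
$\varepsilon>0$ such that
$$v(I):=L^m\Bigl(|I|+\varepsilon\sum_{J\subset I}\rho_J|J|^\theta\Bigr)
\le1.05\,L^m|I|$$
for all cells $I$. Here $L$ is a large constant. We construct closed boxes
$R_I\subset\R^m$ with $|R_I|\ge v(I)$ and side ratios at most $20$. Let
$R_{I_0}$ be a cube of sufficiently large constant side.

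Given $R_I$, shrink it by a homothety about its center until its distance
from $\partial R_I$ is $\rho_I$. From the smaller box remove a slab
$x_I<p_{i(I)}<x_I+\rho_I$, where $i(I)$ is the direction of a longest side.
The lower and upper remaining boxes are $R_{I^-}$ and $R_{I^+}$.

We still have to choose $x_I$. The fraction of volume lost is
$\lesssim\rho_I/(L|I|^{1/m})$, whereas
$v(I)-v(I^-)-v(I^+)=L^m\varepsilon\rho_I|I|^\theta$. So for large $L$ the
remaining volume is at least $v(I^-)+v(I^+)$, and at least $0.99\,v(I)$.
Also $v(I^\pm)\le0.875\,v(I)$. We can therefore choose $x_I$ so that
$|R_{I^\pm}|\ge v(I^\pm)$ and each box has at least a tenth of the
remaining volume. The side ratios are then again at most $20$.

\subsection*{The map}
Let $\chi:\R\to[0,1]$ be the smooth function equal to $0$ for $t\le0$, to
$1$ for $t\ge1$, and to $(1+\exp(1/t-1/(1-t)))^{-1}$ in between. It
satisfies $\chi'\ge\chi(1-\chi)$. Write $u\vee u'=1-(1-u)(1-u')$.

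A \emph{segment} is a maximal subpath of a piece on which $h$ is monotone.
The \emph{runs} of a cell $I$ are the non-empty paths $\sigma\cap I$, where
$\sigma$ is a segment of a piece $P$ with $I\subset I_P$. They all lie on
one descending path, since by \eqref{align} the intervals $S_e$ of their
edges contain a left neighborhood of $b_I$. The numbers
$\psi(|h(\sigma\cap I)|)$ add up to $\rho_I$. Divide $[0,\rho_I]$ into
intervals of these lengths, taking the runs from the top. If the run of $e$
receives $[t_0,t_0+\omega]$, put
$$\chi_{e,I}(t)=\chi((t-t_0)/\omega),\qquad
\tau_{e,I}(p)=\chi_{e,I}(p_{i(I)}-x_I).$$
For $e\in P$ and cells $I$ with $Y_e\subset I\subset I_P$, define functions
on $\R^m$ recursively by
\begin{equation}\label{rec}
u_{e,I}=\begin{cases}
\tau_{e,I}\vee u_{e,I^-}&\text{if }Y_e\subset I^-,\\
\tau_{e,I}\,u_{e,I^+}&\text{if }Y_e\subset I^+,\\
\tau_{e,I}&\text{otherwise.}
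\end{cases}
\end{equation}
The third case occurs for exactly one cell. Its cut, denoted by $c_e$, is
interior to $Y_e$. For $I=I_P$ and $R_I=\prod_i[l_i,r_i]$, put
$$u_e(p)=u_{e,I}(p)\prod_{i=1}^m\chi_{e,I}(p_i-l_i)\,\chi_{e,I}(r_i-p_i).$$
For $P=P_0$ we modify this formula: we omit the factor
$\chi_{e,I}(r_m-p_m)$, and then take $\vee$ with $\chi_{e,I}(p_m-r_m)$.

These functions have the following properties.
\begin{enumerate}
\item[(a)] All derivatives of $u_e$ vanish where $u_e$ is $0$ or $1$.
\item[(b)] Let $e\in P$ and let $I\subsetneq I_P$ be a cell. On $R_I$ we
have $u_e=u_{e,I}$ if $Y_e\subset I$. Otherwise $u_e$ is $1$ or $0$ there,
according as $c_e\le a_I$ or $c_e\ge b_I$.
\item[(c)] If $e$ is above $e'$, then $u_e\ge u_{e'}$. If they also lie in
different segments, then $u_e=1$ wherever $u_{e'}>0$.
\item[(d)] If $e\ne e'$ and neither is above the other, then
$u_eu_{e'}=0$.
\end{enumerate}
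Property (a) holds for $\chi$ and is preserved by products and by $\vee$.
Property (b) follows from \eqref{rec}, since $\tau_{e,J}$ is $0$ on
$R_{J^-}$ and $1$ on $R_{J^+}$.

The relations in (c) hold for $\chi_{e,I}$ and $\chi_{e',I}$, and are
preserved by products and by $\vee$. They therefore hold for $u_{e,I}$ and
$u_{e',I}$: use induction if $Y_e$ and $Y_{e'}$ lie in the same child of
$I$, and otherwise use $u_{e,I}\ge\tau_{e,I}$ and
$u_{e',I}\le\tau_{e',I}$. Let $e\in P$ and $e'\in P'$. This proves (c) if
$I_P=I_{P'}$. Otherwise $I_{P'}\subsetneq I_P$, the function $u_{e'}$
vanishes outside $R_{I_{P'}}$, and (c) follows from (b).

For (d), suppose that both functions are positive at $p$. Then the two
cells are nested, say $I_{P'}\subset I_P$ with $P'\ne P_0$, and
$p\in R_{I_{P'}}$. By \eqref{align} we have $b_e\ge b_{e'}$. As $S_e$ and
$S_{e'}$ do not overlap, $a_e\ge b_{e'}$. Thus $I_{P'}\ne I_P$, and (b)
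gives $u_e(p)=0$, a contradiction.

Let $\Delta_e$ be the increment of $h$ down $e$, and put
$$f=h(o)+\sum_e\Delta_eu_e,\qquad F_\sigma=\sum_{e\in\sigma}|\Delta_e|u_e.$$
By (c) and (d), the edges with $u_e(p)>0$ form a path from $o$. Those with
$0<u_e(p)<1$ form a final part of it, contained in one segment. Let $q(p)$
be the point of that final part where $h$ equals $f(p)$, or the end of the
path if the final part is empty. Then $f=h\circ q$. The retraction of $T$
onto a segment $\sigma$ takes $q(p)$ to the point whose $h$--value differs
by $F_\sigma(p)$ from that of the top of $\sigma$. These retractions embed
$T$ in the product of the segments, so $q$ is continuous.

Outside the vertical column through $R_{I_0}$, the map $q$ depends only on
$p_m$. It equals $o$ below $R_{I_0}$ and $o'$ at a bounded distance above
it. Identify $\R^{m-1}$ with a chart of $\Sigma$ and rescale the last
coordinate. We obtain a map $q:N\to T$ going from $o$ to $o'$.

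\begin{proof}[Proof of Proposition~\textup{\ref{finite}}]
For a piece $P$, with $I=I_P$ and $R_I=\prod[l_i,r_i]$, put
$z_P=(r_i-\rho_I)_i$. Each $u_e$ with $e\in P$ is formed by products and
$\vee$ from rescaled copies of $\chi$, each depending on one coordinate.
Each copy is nondecreasing as its coordinate moves toward that of $z_P$,
where it equals $1$. For $P_0$, we read the last coordinate of $z_P$ as
$+\infty$.

We first show that $q$ is a monotone surjection. Let $q_P$ be $q$ followed
by the retraction onto $P$. Each fiber of $q_{P_0}$ is compact and meets
every vertical segment of $N$ in a non-empty interval. It is connected,
because $\Sigma$ is. Now add the other pieces one at a time, from the top,
composing $q$ with the retraction onto the subtree built so far. When we
add $P$, with top vertex $v$, the map changes only on
$\Omega=\{q_P\ne v\}$. There it changes from $v$ to $q_P$.

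The set $\Omega$ is bounded, open and star-shaped about $z_P$. Along every
ray from $z_P$, the map $q_P$ moves monotonically from the bottom of $P$ to
$v$. So each new fiber, and also $\partial\Omega$, is a compact set meeting
every ray in a non-empty interval. These sets are connected, as $m\ge2$.
The old fiber over $v$ contains $\overline\Omega$, and it stays connected
when $\Omega$ is removed because $\partial\Omega$ is connected. This
completes the induction.

For (2), take the uncut cell $I$ with left end $c_e$. By (b) and
\eqref{align}, on the interior of $R_I$ the function $u_{e'}$ is $1$ if
$c_{e'}\le c_e<b_{e'}$, that is, if $e\in T_{e'}$, and is $0$ otherwise. So
$q=e^+$ on this open set. Also $q=o$ on an open set.

For (3), let $e\subset\sigma\subset P$. Let $\partial$ be the derivative at
$p$ along a vector with entries $\pm1$, each pointing toward $z_P$. The
inequality $\partial u\ge E^{-1}u(1-u)$ holds for the copies of $\chi$,
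whose widths are less than $E$, and is preserved by products and by $\vee$.
By (a), only $\sigma$ contributes to $\partial f$. Hence
$$|\partial f|=\partial F_\sigma\gtrsim
\sum_{e'\in\sigma}|\Delta_{e'}|\min\{u_{e'},1-u_{e'}\}
\ge\Bigl|F_\sigma-\sum_{e'\in\sigma,\ u_{e'}>1/2}|\Delta_{e'}|\Bigr|.$$
The last sum is over an initial part of $\sigma$, so (3) follows.

For (1), fix a segment $\sigma\subset P$. For cells $I\subset I_P$ put
$H_I=|h(\sigma\cap I)|$, $\omega_I=\psi(H_I)$ and
$F_I=\sum_{e\in\sigma\cap I}|\Delta_e|u_{e,I}$. If $\sigma\cap I$ is not
empty, its edges share one function $\tau_I=\tau_{e,I}$ of width
$\omega_I$, and
$$F_I=(1-\tau_I)F_{I^-}+\tau_I(H_I-H_{I^+}+F_{I^+}).$$
Given $r>0$, define $F^r_I$ by the same recursion, except that $F_I^r=0$
when $\omega_I<r$. Both functions take values in $[0,H_I]$, and
$H_I=\omega_I^k\varpi(\omega_I)$. We claim that, for $0\le j\le k$,
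\begin{gather*}
|\nabla^jF_I|+|\nabla^jF_I^r|\lesssim\omega_I^{k-j}\varpi(\omega_I),\\
|\nabla^j(F_I-F_I^r)|\lesssim r^{k-j}\varpi(r),\qquad
|\nabla^{k+1}F_I^r|\lesssim\varpi(r)/r.
\end{gather*}
We argue by induction from the smallest cells, at a fixed point $p$. If
$\omega_I<r$, only the bound for $F_I$ is needed. If $\tau_I(p)$ is $0$ or
$1$, the derivatives and the difference $F_I-F_I^r$ given by the recursion
are those of one child, and the constants do not increase. If
$0<\tau_I(p)<1$, Leibniz's rule increases the constants by a bounded
factor. Here we use $\omega_{I^\pm}\le\omega_I$,
$|\nabla^j\tau_I|\lesssim\omega_I^{-j}$, and the fact that $\varpi(t)/t$ is
nonincreasing. Parallel slabs of nested cells are disjoint, so this last
case occurs at most $m$ times along any chain of cells. The claim follows.

We obtain $F_\sigma$ from $F_{I_P}$ by $2m$ further operations of the same
kind, of width $\omega_{I_P}$. So $F_\sigma$ satisfies the same estimates.
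Taking $r=|p-p'|$, we get
$|\nabla^kF_\sigma(p)-\nabla^kF_\sigma(p')|\lesssim\varpi(|p-p'|)$.
Finally, $f=h(o)+\sum\pm F_\sigma$, and by (a), (c) and (d), at each point
at most one $F_\sigma$ has a nonzero derivative of any order. This proves
(1).
\end{proof}

\section{Realization II}\label{s5}

In this section, we complete the proof of Theorem~\ref{main}.

Let $(W,V,h)$ be a Reeb triple. Choose a connected graph $G\subset W$
without loops that has at least one edge, contains all simple closed
curves, and has its vertices in $V$. This is possible because a simple
closed curve contains a maximum and a minimum point of $h$. For each closed
edge $\gamma$ of $G$, let $T_\gamma$ be the union of $\gamma$ and the
$r_G$--preimage of its interior. For each vertex $v$ of $G$, add
$r_G^{-1}(v)$ to one of the $T_\gamma$ containing $v$. The sets $T_\gamma$
are dendrites, they cover $W$, and they meet only at vertices of $G$. Each
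inherits a Reeb triple.

\begin{lem}\label{glue}
Let $1\le s\le\infty$ and let $\Phi_*$ be surjective. Suppose that for
every $\gamma$ and every $\Sigma$ there is a monotone surjection
$q_\gamma:N\to T_\gamma$, going from one end of $\gamma$ to the other, such
that $h\circ q_\gamma$ is $C^s$ and its critical set is mapped onto
$V\cap T_\gamma$. Then $(W,V,h)$ is $C^s$--realizable in the class of
$\Phi$.
\end{lem}

\begin{proof}
By \cite[Theorem 6.1]{Sa}, a $\pi_1$--surjective map from $M$ to a
connected graph without loops is homotopic to the Reeb quotient map $q_0$
of a smooth function whose critical level set components correspond to the
vertices. Apply this to $r_G\circ\Phi$. The $q_0$--preimage of a closed arc
inside $\gamma$ is a product $N_\gamma\cong\Sigma_\gamma\times[0,1]$, with
$\Sigma_\gamma$ closed and connected. The components $M_v$ of the
complement of these products correspond to the vertices $v$ of $G$.

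Put $q=v$ on $M_v$ and $q=q_\gamma$ on $N_\gamma$. This is a monotone
surjection, and $h\circ q$ has the required regularity and critical set.
Collapsing the stars $q_0(M_v)$ to their centers and then deforming within
each edge, we see that $r_G\circ q$ is homotopic to $q_0$. As $r_G$ is a
homotopy equivalence, $q$ is homotopic to $\Phi$.
\end{proof}

From now on $T=T_\gamma$ and $V_T=V\cap T$, and $o,o'$ are the ends of
$\gamma$.

\begin{lem}\label{local}
If $\Maj(V,D_s)<\infty$, then $V_T$ is bounded and has finite $\Maj$ for
the metric $D_s$ computed in $T$.
\end{lem}

\begin{proof}
A path in $W$ between $x,y\in T$ either covers an edge of $G$ other than
$\gamma$, or passes through the points of $[x,y]$ in order. In the first
case its variation is at least a positive constant. So the two metrics have
the same small balls in $T$, and finiteness of $\Maj$ follows. The steps of
an alternating sequence are bounded, so an arc of large variation contains
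many vertices at mutual distance at least $1$. Now (M1) gives boundedness.
\end{proof}

Choose trees $T_n\subset T$ containing $o$ and $o'$, with their ends in
$V$, such that the retraction onto $T_n$ moves points by less than $1/n$ in
a fixed compatible metric. Subdivide $T_n$ at $o$, $o'$, its branch points
and further points, into arcs of diameter less than $1/n$. Replace each
subdivision point outside $V$ by the two ends of its edge. If $h$ has equal
values at the ends of an arc, subdivide that arc at an extremum. We obtain
a finite vertex set $V_n\subset V_T$. Each edge of $T_n$ is either an edge
of $T$, or else has diameter less than $1/n$, in which case we call it
\emph{short}. Each edge of $T$ is an edge of $T_n$ for large $n$. The
retractions map $V_T$ into itself, so every point of $V_T$ is within $2/n$
of $V_n$.

\begin{lem}\label{limit}
Let $q_n:N\to T_n$ be monotone surjections going from $o$ to $o'$, and let
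$f_n$ be functions converging in $C^1(N)$ to $f$. Suppose that
\begin{enumerate}
\item $f_n-h\circ q_n\to0$ uniformly,
\item $q_n^{-1}(v)$ contains a critical point of $f_n$ for each $v\in V_n$,
\item for each edge $e$ of $T$ there is $c>0$ such that
$|\nabla f_n|\ge c\dist(h\circ q_n,h(\partial e))$ on $q_n^{-1}(e)$ for all
large $n$.
\end{enumerate}
Then $f=h\circ q$ for a monotone surjection $q:N\to T$ that goes from $o$
to $o'$ and maps the critical set of $f$ onto $V_T$.
\end{lem}

\begin{proof}
By (1) and \eqref{light}, the $q_n$ are equicontinuous. Pass to a uniformly
convergent subsequence. Its limit $q$ is surjective, and $f=h\circ q$. If
$q(p)=q(p')=x$, the arcs $[q_n(p),q_n(p')]$ shrink to $x$. Their preimages
are continua, and a Hausdorff limit of these joins $p$ to $p'$ in
$q^{-1}(x)$. So $q$ is monotone. Taking limits in (2) gives a critical
point over each vertex. Taking limits in (3) shows that there is none over
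an edge.
\end{proof}

For integer $s$, we need to gain a modulus of continuity.

\begin{lem}\label{gain}
Let $k\ge1$ be an integer. Suppose that $(V_T,D_k)$ is bounded and has
finite $\Maj$, and that \textup{(S)} holds if $k=1$. Then there is a
modulus $\varpi$ such that $(V_T,D_\psi)$ is bounded and has finite $\Maj$,
where $\psi$ is the inverse of $r^k\varpi(r)$.
\end{lem}

\begin{proof}
By (M1), the completion $X$ of $(V_T,D_k)$ is compact. Write
$\mathcal I_\mu(x,r)=\int_0^r\mu(B(x,\rho))^{-1/m}d\rho$. Take measures as
in the definition of $\Maj$ on increasing finite sets with dense union. By
Fatou's lemma, a weak limit $\mu$ satisfies $\mathcal I_\mu(x,1)\le C$ on
$X$.

Let $0<\eta<1$. The sets $A=\{x\mid\mathcal I_\mu(x,r)\le\eta\}$ are
closed, and they increase to $X$ as $r\to0$. Choose $r\le\eta$ with
$\mu(X\setminus A)\le\eta^m$, and put
$\mu'=\mu+\eta^{-m}\mu|_{X\setminus A}$. This measure has mass at most $2$.
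Let $a=\dist(x,A)$. For $\rho\le a$ the ball $B(x,\rho)$ misses $A$. For
$\rho\ge2a$ it contains a ball of radius $\rho/2$ centered in $A$. As the
integrand is nonincreasing, $\mathcal I_{\mu'}(x,r)\le2C\eta+2\eta$.

Apply this with $\eta=4^{-n}$ to get $r_n$ and $\mu_n'$ for $n\ge1$. Put
$r_0=\diam X$,
$$\mu''=\sum_{n\ge1}2^{-n}\mu_n',\qquad
\Lambda(\rho)=\sum_{n\ge0}\min\{\rho,r_n\}.$$
For the metric $\Lambda\circ D_k$, the integral of $\mu''$ up to the
diameter equals $\sum_n\mathcal I_{\mu''}(x,r_n)$, which is bounded. So
$\Maj(V_T,\Lambda\circ D_k)<\infty$ by (M3).

Put $\psi_\delta(t)=\min\{t,\delta\}^{1/k}$. We claim that
$D_{\psi_\delta}\to0$ uniformly on $V_T\times V_T$ as $\delta\to0$. By
total boundedness, it suffices to treat one arc $J=[x,y]$. Let
$K=K_J\cup\{x,y\}$. Any ordered sequence in $K$ satisfies
$\sum|h(x_i)-h(x_{i-1})|^{1/k}\le D_k(x,y)$, since it can be made
alternating by inserting arbitrarily small steps near its points. If
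$k\ge2$, divide $J$ into small arcs $J_i$. Then
$\sum(\diam h(K\cap J_i))^{1/k}\le D_k(x,y)$, and letting the mesh tend to
zero gives $|h(K)|=0$. For $k=1$ this is (S).

It follows that an increment of $h$ between two points of $K$ is at most
the sum of $|h(O)|$ over the components $O$ of $J\setminus K$ between them.
Thus $D_{\psi_\delta}(x,y)\le\sum_O\psi_\delta(|h(O)|)$. This tends to
zero, as $\sum_O|h(O)|^{1/k}\le D_k(x,y)$. The claim is proved.

Choose $0<\delta_n\le2^{-n}$ with $D_{\psi_{\delta_n}}\le r_n$ on
$V_T\times V_T$, and put $\Psi(t)=t^{1/k}+\sum_{n\ge1}\psi_{\delta_n}(t)$.
Then $D_\Psi\le\Lambda\circ D_k$. The function $\Psi^{-1}(r)/r^k$ is
bounded and tends to zero with $r$, so it is dominated by a modulus
$\varpi$. For this modulus, $\psi\le\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}, sufficiency]
If $s=k+\alpha$ with $0<\alpha<1$, let $\varpi(r)=r^\alpha$. If $s=k$, let
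$\varpi$ be given by Lemma~\ref{gain}. By Lemma~\ref{local}, in both cases
$(V_T,D_\psi)$ is bounded and has finite $\Maj$.

Define $h_n$ on $T_n$ by replacing $h$ on each short edge with a strictly
monotone function having the same end values. Then
$\sup_{T_n}|h_n-h|\to0$. Alternating sequences for $h_n$ between vertices
can be moved to $V_n$, so the $D_\psi$--distances on $V_n$ do not increase.
Hence Proposition~\ref{finite} applies to $(T_n,V_n,h_n)$ with $E$
independent of $n$. It gives maps $q_n$ such that the functions
$f_n=h_n\circ q_n$ are bounded in $C^{k,\varpi}$. A subsequence converges
in $C^k$ to a function in $C^{k,\varpi}\subset C^s$. Lemmas~\ref{limit} and
\ref{glue} now give the realization.

The last assertion of the theorem follows, since necessity was proved for
functions of class $C^{s-1,1}$.
\end{proof}

\section{Smooth functions}\label{s6}

For $C^\infty$ functions, the analytic condition involves neither the
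dimension nor the arrangement of the edges.

\begin{thm}\label{smooth}
For a Reeb triple $(W,V,h)$ and a continuous map $\Phi:M\to W$, the
following are equivalent.
\begin{enumerate}
\item The triple is $C^\infty$--realizable in the class of $\Phi$.
\item It is $C^s$--realizable in the class of $\Phi$ for every finite $s$.
\item $\Phi_*$ is surjective, $|h(V)|=0$, and $\sum_e|h(e)|^a<\infty$ for
every $a>0$, where $e$ runs over the edges.
\end{enumerate}
\end{thm}

\begin{rem}
If $h(V)$ is finite, the heights of the edges are bounded below, and (3)
allows only finitely many edges. Then $V$ has finitely many components, and
each is a point. This recovers \cite[Theorem 3.1]{Sa}.
\end{rem}

\begin{proof}[Proof of Theorem~\textup{\ref{smooth}}]
Clearly (1) implies (2). Assume (2). Then $\Phi_*$ is surjective, and
$|h(V)|=0$ by Sard's theorem. In each $T=T_\gamma$, the lower ends of the
edges of height at least $\varepsilon$ are $\varepsilon^{1/s}$--separated
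for $D_s$. By Theorem~\ref{main}, Lemma~\ref{local} and (M1), there are
$O(\varepsilon^{-m/s})$ of them. As $s$ is arbitrary, (3) follows.

Assume (3). List the edges $e_1,e_2,\dots$ of $T$ in order of nonincreasing
height. Then $|h(e_i)|=O(i^{-j})$ for every $j$. Give $e_i$ the width
$l(e_i)=i^{-2}$. Give the short edges of $T_n$ positive widths with sum at
most $1$.

We define $q_n$ on $\R^m$. To the edges and vertices of $[o,o']$ in $T_n$,
assign consecutive horizontal slabs. An edge $e$ receives thickness $l(e)$.
A vertex receives four times the total width of the side branches attached
to it. In this slab, place non-overlapping balls along the vertical axis,
one for each branch, of radius twice the total width of that branch. In
each ball, assign the outer shell of thickness $l(e)$ to the first edge $e$
of the branch, and the rest to $e^+$. In this inner ball, place the balls
of the branches at $e^+$ along a diameter, and continue in the same way.

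Map the remaining region of each vertex to that vertex. Map the slab or
shell of each edge monotonically onto the edge, as a function of the normal
coordinate. If the edge is not short, arrange that $h\circ q_n$ is a
rescaled copy of $\chi$ there. All dimensions are bounded independently of
$n$. As in \S\ref{s4}, we obtain a monotone surjection $q_n:N\to T_n$ going
from $o$ to $o'$.

Let $f_n$ be the smooth function that equals $h(o)$ at the bottom, has the
same gradient as $h\circ q_n$ over the edges that are not short, and has
zero gradient elsewhere. Each shell has inner radius at least its
thickness, so
$$|\nabla^jf_n|\le C_j\sup_i|h(e_i)|\,i^{2j}<\infty\qquad(j\ge1).$$
Hence a subsequence converges in $C^\infty$. Since $|h(V)|=0$, the
increment of $h$ across a short edge is at most the total height of the
edges of $T$ inside it. The sum of $|h(e_i)|$ over the edges of diameter
less than $1/n$ tends to zero, so $f_n-h\circ q_n\to0$ uniformly. The
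boundaries of the slabs and shells consist of critical points, and
$\chi'\ge\chi(1-\chi)$ gives condition (3) of Lemma~\ref{limit}.
Lemmas~\ref{limit} and \ref{glue} yield (1).
\end{proof}

For finite $s$, the arrangement of the edges does matter.

\begin{ex}
Let $s>1$. Consider a star with infinitely many edges, of heights
$c_n\to0$, as in \cite[Example 3.11]{Sa}. It is $C^s$--realizable if and
only if $\sum c_n^{m/s}<\infty$. Indeed, the $n$th tip needs mass
$\gtrsim c_n^{m/s}$, and such masses together with an atom at the center
suffice.

Next, consider the infinite rooted binary tree compactified by its ends.
Let the edges of generation $j$ have height $(2^{-j/m}j^{-a})^s$, where
$a>0$, and let them go up for odd $j$ and down for even $j$. Then $D_s$ is
the path metric with edge lengths $2^{-j/m}j^{-a}$. On the vertices of
generation $n$, the uniform measure is optimal by symmetry and convexity,
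and its integral is comparable to $\sum_{j\le n}j^{-a}$. So $a>1$ is
necessary for $C^s$--realizability. It is also sufficient: take the uniform
measure on the ends, and add an atom of mass $2^{-j}j^{-am}$ at each vertex
of generation $j\ge1$ and a unit atom at the root. By contrast, the star
with the same edges is realizable whenever $a>1/m$.
\end{ex}

\section{Topological types}\label{s7}

The \emph{co-rank} of a finitely generated group is the largest rank of a
free quotient. A local dendrite $W$ has the homotopy type of a graph. So
there is a $\pi_1$--surjective map $M\to W$ if and only if
$\beta_1(W)\le\corank\pi_1(M)$.

\begin{thm}\label{top}
Let $W$ be a topological space.
\begin{enumerate}
\item Let $s=0$ or $1\le s<m$. Then $W$ is homeomorphic to the Reeb space
of a $C^s$ function on $M$ if and only if it is a local dendrite with
$\beta_1(W)\le\corank\pi_1(M)$.
\item Let $m\le s\le\infty$. Then $W$ is homeomorphic to the Reeb space of
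a $C^s$ function on $M$ if and only if it is such a local dendrite and the
closure of its set of branch points is totally disconnected. The same holds
for the class $C^{m-1,1}$.
\end{enumerate}
\end{thm}

\begin{proof}
A point is the Reeb space of a constant function, so we exclude this case.
The conditions in (1) are necessary by Lemma~\ref{basic}. If $f$ is
$C^{m-1,1}$, its critical values have measure zero by Bates's theorem
\cite{B}. Then $\bar f$ is constant on each component of $V_f$, so $V_f$ is
totally disconnected. It is closed and contains the branch points. This
proves necessity in (2).

For sufficiency, choose a connected graph $G\subset W$ without loops that
has at least one edge and contains all simple closed curves. Suppose that
$\mu$ is a finite measure without atoms on $W$ that is positive on every
arc. We regard $\mu$ as length, and write $L$ for the resulting path
metric. It is continuous, since nearby points are joined by small arcs.
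Define $h$ to be injective on the vertices of $G$ and affine in length on
its edges, and extend it by
$$h(x)=h(r_G(x))+L(r_G(x),x).$$
Then $h$ is Lipschitz for $L$. On each arc it is piecewise strictly
monotone, with a uniformly bounded number of pieces. In particular, (S)
holds and $D_s\lesssim L^{1/s}$.

For (1), attach arcs $A_1,A_2,\dots$ successively to $G$ so that the
retractions converge to the identity. Every interior point of an arc in $W$
lies in $G\cup\bigcup A_n$. Let $\mu$ be a length measure on this union,
with $\mu(A_n)=2^{-n}$. An $L$--ball of small radius $r$ has measure at
least $r$, so a $D_s$--ball of radius $\rho\le1$ has measure
$\gtrsim\rho^s$. For $1\le s<m$ we have
$\int_0^1\rho^{-s/m}d\rho<\infty$. By (M3), Theorem~\ref{main} applies to
$(W,W,h)$. This also covers $s=0$.

For (2), let $V$ consist of the closure of the set of branch points, the
end points, and the vertices of $G$. Outside that closure, $W$ is locally
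an arc. Thus $V$ is closed and totally disconnected, and its complement
consists of countably many open arcs $e_1,e_2,\dots$. Every arc of $W$
meets one of them. Let $\mu$ be a length measure on their union, with
$\mu(e_n)=2^{-n}$. Then $(W,V,h)$ is a Reeb triple and
$|h(e_n)|\lesssim2^{-n}$. Removing $e_1,\dots,e_n$ leaves at most $n+1$
components, on each of which $h$ has oscillation
$\lesssim\sum_{i>n}\mu(e_i)$. Hence $|h(V)|=0$, and Theorem~\ref{smooth}
gives a $C^\infty$ function.
\end{proof}

\begin{ex}
The branch points of Wa\.zewski's universal dendrite are dense. On every
$M$, this dendrite is the Reeb space of a $C^{m-1,\alpha}$ function for
each $\alpha<1$, but of no $C^{m-1,1}$ function. On a simply connected $M$,
the Reeb spaces of $C^1$ functions are exactly the dendrites.
\end{ex}

\begin{rem}
For finite graphs, Saeki \cite[Theorem 5.3]{Sa} also prescribes the
diffeomorphism types of the regular level set components, and Michalak
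\cite{Mi} studies realization by Morse functions. Our theorems prescribe
the manifold, the homotopy class, the Reeb function and the set of critical
components. They do not prescribe the types of the level sets or of the
critical points.
\end{rem}

\end{document}
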